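\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\St}{{\mathrm{St}}}
\newcommand{\1}{{\bf 1}}

\title[A Square Root Bound for Boundary Coinvariants]
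{A Sharp Square Root Bound for Torsion in Boundary Coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion free lattice in a group $G$ with an affine topological Tits system, and let $\Omega$ be the Furstenberg boundary of $G$. If the building of $G$ has dimension at least 2, then the square of the order of $[\1]$ in $H_0(\Gamma;C(\Omega,\ZZ))$ divides the Euler characteristic of $\Gamma$. The order is therefore less than $\covol(\Gamma)^{1/2}$.

The exponent $1/2$ is best possible: it is attained by congruence lattices in a $p$-adic group $\SU_4$. Both statements hold also for the class of the identity in $K_0(C(\Omega)\rtimes\Gamma)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of rational points of an absolutely almost simple, simply connected group of rank $n\ge1$ over a non-archimedean local field. A torsion free lattice $\Gamma<G$ acts on the Furstenberg boundary $\Omega$, and the constant function $\1$ defines a class $[\1]$ in the coinvariants $\Omega_\Gamma=H_0(\Gamma;C(\Omega,\ZZ))$. Denote the order of this class by $m(\Gamma)$. The subject of this article is the size of $m(\Gamma)$.

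Robertson \cite{R} proved that $m(\Gamma)$ is finite. He showed that $m(\Gamma)<\covol(\Gamma)$ when an Iwahori subgroup has measure 1, with an additional constant factor in types $\widetilde E_8$, $\widetilde F_4$, $\widetilde G_2$. He obtained better constants for $n=2$, and asked for the exact order. Emerson and Meyer \cite{EM} showed that the image of $[\1]$ in $K_0(C(\Omega)\rtimes\Gamma)$ is annihilated by the Euler characteristic $\chi(\Gamma)$. For fixed $G$, all of these estimates are linear in the covolume. This is the correct growth if $n=1$, where $m(\Gamma)=|\chi(\Gamma)|$. In higher rank, exact values have been found for certain groups acting regularly on the vertices of an $\widetilde A_2$ building, and for some of their subgroups of index three \cite{RS,R,V,KR}. Those results do not show how the order grows with the covolume.

We prove that, for every type of group with $n\ge2$,
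\[
m(\Gamma)^2 \ \text{ divides }\ \chi(\Gamma),
\qquad\text{and so}\qquad m(\Gamma)<\covol(\Gamma)^{1/2}.
\]
For classical groups of large rank, a higher power of $m(\Gamma)$ divides $\chi(\Gamma)$.

We also prove that no exponent smaller than $1/2$ is valid for all groups of higher rank. For the unramified group $\SU_4$ over $\QQ_p$, which has rank 2, we compute $m(\Gamma)$ on a two parameter family of congruence lattices, up to one factor which is constant on the family. Along one sequence in this family, $m(\Gamma)$ is a constant multiple of $\covol(\Gamma)^{1/2}$. Along another sequence, with the same covolumes, $m(\Gamma)$ is constant. Thus, in contrast to the case of a tree, the order is not determined by $G$ and the covolume.

The upper bound comes from a Lefschetz trace argument, in which the building is pushed towards several boundary points in succession. Compositions of such maps were used by Kapovich, Leeb and Millson \cite{KLM2} to study polygons. The lower bound comes from a regularized count of the rational points on two spheres. Orbits of this kind also define the divisors of the $p$-adic Borcherds products of \cite{DGL}, although no result of that paper is needed here.

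Section \ref{statements} states the two main theorems. The upper bound is proved in Section \ref{upper}. Section \ref{rank2} expresses $m(\Gamma)$, in rank 2, in terms of the two minimal boundaries, and Section \ref{unitary} applies this to $\SU_4$. The consequences for K-theory are in Section \ref{ktheory}.

\section{The Order of the Identity Class}\label{statements}

We work in the generality of \cite{R}. Let $(G,\mathfrak I,N,S)$ be an affine topological Tits system with irreducible Weyl group $W$. Its building $\Delta$ is thick and locally finite, of dimension $n=|S|-1$, and $G$ acts on it preserving types. The boundary $\Omega=G/B$ is the compact space of chambers at infinity. A torsion free lattice $\Gamma<G$ acts freely on $\Delta$, with finite quotient \cite[Section 2]{R}.

Give $\mathfrak I$ Haar measure 1, so that $\covol(\Gamma)$ is the number of chambers of $\Gamma\backslash\Delta$. If $q_w$ denotes the measure of $\mathfrak Iw\mathfrak I$, then Serre's formula \cite[\S3]{Se} reads
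\begin{equation}\label{serre}
\chi(\Gamma)=(-1)^n\covol(\Gamma)\Big(\sum_{w\in W}q_w^{-1}\Big)^{-1}.
\end{equation}
The series converges to a number greater than 1. Hence $0<|\chi(\Gamma)|<\covol(\Gamma)$, and the ratio $\chi(\Gamma)/\covol(\Gamma)$ depends only on $G$.

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion free lattice in $G$, and suppose that $n\ge2$. The order $m(\Gamma)$ of $[\1]$ in $\Omega_\Gamma$ has the following properties.
\begin{itemize}
\item[(1)] $m(\Gamma)^2$ divides $\chi(\Gamma)$. In particular,
\[
m(\Gamma)<\covol(\Gamma)^{1/2}.
\]
\item[(2)] Let $r=\lfloor\log_2n\rfloor+1$ in types $\widetilde B_n$, $\widetilde C_n$, $\widetilde D_n$, and let $r=n$ in type $\widetilde A_n$. Then $m(\Gamma)^r$ divides $\chi(\Gamma)$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof uses only the free, cocompact, type preserving action of $\Gamma$ on $\Delta$, and the fact that $\chi(\Gamma)\ne0$. It therefore applies to such actions on exotic buildings as well.
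\end{remark}

\begin{theorem}\label{sharp}
Let $p$ be an odd prime, and let $G$ be the quasi-split group $\SU_4$ associated with the unramified quadratic extension of $\QQ_p$. (Its building has type $\widetilde B_2$.)
\begin{itemize}
\item[(1)] For infinitely many primes $\ell$, there are torsion free lattices $\Gamma_{a,b}<G$, for $a,b\ge1$, such that
\[
m(\Gamma_{a,b})=A\,\ell^{\min(7a-4,\;5b-3)},\qquad
\chi(\Gamma_{a,b})=A'\,\ell^{(7a-4)+(5b-3)}.
\]
Here $A$ and $A'$ are positive integers, prime to $\ell$ and independent of $a,b$.
\item[(2)] Every positive integer divides $m(\Gamma)$ for some torsion free lattice $\Gamma<G$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{optimal}
The group $G$ of Theorem \ref{sharp} contains torsion free lattices $\Gamma_j$ and $\Gamma_j'$, for $j\ge1$, such that $\covol(\Gamma_j)=\covol(\Gamma_j')\to\infty$ and
\[
m(\Gamma_j)=c\cdot\covol(\Gamma_j)^{1/2},\qquad m(\Gamma'_j)=c',
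\]
where $c,c'>0$ do not depend on $j$. In particular, the exponent $1/2$ in Theorem \ref{main}(1) cannot be lowered, even at the cost of a constant depending on $G$.
\end{corollary}

\begin{proof}
Take $\Gamma_j=\Gamma_{3+5j,\,4+7j}$ and $\Gamma_j'=\Gamma_{3+10j,\,4}$. Both have Euler characteristic $A'\ell^{34+70j}$, and the orders are $A\ell^{17+35j}$ and $A\ell^{17}$ respectively. Now use (\ref{serre}).
\end{proof}

\begin{remark}
The best exponent valid for all buildings of dimension $n$ is thus $1$ for $n=1$ and $1/2$ for $n=2$. We do not determine the best exponent for a given $n\ge3$, or for each individual group of rank 2.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{upper}

Give $\Delta$ its CAT(0) metric $d$. Fix a special type $\fs$, and let $\Delta_\fs$ be the set of vertices of that type. Identify one apartment with a Euclidean vector space $\fa$ whose origin lies in $\Delta_\fs$. Let $W_0$ be the finite Weyl group and $\fa^+$ a closed sector based at $0$. Let $\Lambda^+$ be the set of nonzero points of the lattice $\fa\cap\Delta_\fs$ which lie in $\fa^+$.

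The vector distance $\delta(x,y)\in\fa^+$ is defined as usual: identify an apartment containing $x$ and $y$ with $\fa$, preserving types, and take the point of $\fa^+$ in the $W_0$-orbit of $y-x$. Then $\delta(y,x)=\delta(x,y)^*$, where $\lambda^*$ is the point of $\fa^+$ in the orbit of $-\lambda$. If $x\in\Delta_\fs$, the map $\delta(x,\cdot)$ is isometric on each chamber, so
\begin{equation}\label{lip}
|\delta(x,y)-\delta(x,y')|\le d(y,y').
\end{equation}

For $\lambda\in\Lambda^+$, let $\Omega_\lambda$ be the set of endpoints of geodesic rays of direction $\lambda$, with the cone topology. If $\xi\in\Omega_\lambda$, $x\in\Delta_\fs$ and $t\ge0$ is an integer, let $\phi^t_\xi(x)\in\Delta_\fs$ be the point of the ray $[x,\xi)$ at vector distance $t\lambda$ from $x$. This point is a locally constant function of $\xi$, and $\Omega_\lambda$ is the inverse limit of the finite sets $\{\phi^t_\xi(x):\xi\in\Omega_\lambda\}$. The distance between asymptotic rays does not increase, so $\phi_\xi^t$ is 1-Lipschitz.

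Let $m_\lambda(\Gamma)$ be the order of $[\1]$ in $C(\Omega_\lambda,\ZZ)_\Gamma$. Each chamber at infinity contains exactly one point of $\Omega_\lambda$. This gives a continuous equivariant map $\Omega\to\Omega_\lambda$, and therefore
\begin{equation}\label{factor}
m(\Gamma)\mid m_\lambda(\Gamma).
\end{equation}

\begin{definition}
A sequence $(\lambda_1,\dots,\lambda_r)$ in $\Lambda^+$ is \emph{escaping} if there is $c>0$ with the following property. Whenever $x_0,\dots,x_r\in\Delta_\fs$ satisfy $\delta(x_{i-1},x_i)=t_i\lambda_i$ for integers $t_i\ge0$, we have
\[
d(x_0,x_r)\ge c\,(t_1+\dots+t_r).
\]
\end{definition}

\begin{lemma}\label{escape}
Suppose that $n\ge2$.
\begin{itemize}
\item[(1)] If $\lambda_1^*$ and $\lambda_2$ are linearly independent, then $(\lambda_1,\lambda_2)$ is escaping.
\item[(2)] If $r$ is as in Theorem \ref{main}(2), there is an escaping sequence of length $r$.
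\end{itemize}
\end{lemma}

\begin{proof}
(1) Applying (\ref{lip}) with $x=x_1$ gives $d(x_0,x_2)\ge|t_1\lambda_1^*-t_2\lambda_2|$.

(2) Regard $\fa$ as a Cartan subalgebra of a compact Lie algebra $\mathfrak k$ with Weyl group $W_0$. We use a theorem of Kapovich, Leeb and Millson (\cite{KLM1} and \cite[Section 1]{KLM2}): if a closed polygon in $\Delta$ has vector side lengths $\nu_1,\dots,\nu_s$, then there are elements of $\mathfrak k$, conjugate to $\nu_1,\dots,\nu_s$ respectively, whose sum is zero. For the polygon $x_0,\dots,x_r$, this gives
\[
d(x_0,x_r)=|t_1Y_1+\dots+t_rY_r|,
\]
with $Y_i$ conjugate to $\lambda_i$. By compactness, it suffices to choose the $\lambda_i$ so that such a sum never vanishes, for real $t_i\ge0$ which are not all zero.

In types $\widetilde B_n$ and $\widetilde C_n$ take $\mathfrak k=\mathfrak{so}(2n+1)$, and in type $\widetilde D_n$ take $\mathfrak k=\mathfrak{so}(2n)$. Let $\lambda_i$ be a positive multiple of $(1,\dots,1,0,\dots,0)$, with $2^{i-1}\le n$ entries equal to 1. The matrix $Y_i$ has rank $2^i$, which exceeds the sum of the ranks of $Y_1,\dots,Y_{i-1}$. The $Y_i$ are therefore linearly independent.

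In type $\widetilde A_n$, identify $\mathfrak k$ with the traceless hermitian matrices of size $n+1$. Choose each $\lambda_i$ so that $Y_i$ is a positive multiple of $\Pi_i-\frac1{n+1}$, where $\Pi_i$ is a projection of rank one. A linear combination of $n$ such projections is singular, so it is not a nonzero scalar matrix.
\end{proof}

In view of (\ref{factor}) and Lemma \ref{escape}, Theorem \ref{main} follows from the next result.

\begin{proposition}\label{product}
If $(\lambda_1,\dots,\lambda_r)$ is escaping, then the orders $m_{\lambda_i}(\Gamma)$ are finite and their product divides $\chi(\Gamma)$.
\end{proposition}

Fix an escaping sequence for the rest of this section. Order the vertices of each simplex by type, and let $C$ be the simplicial chain complex of $\Delta$. It consists of finitely generated free $\ZZ\Gamma$-modules. Let $R$ be the cellular chain complex of $[0,\infty)$, with cells $[t]$ and $[t,t+1]$ for integers $t\ge0$. The cells of $R^{\otimes r}$ are cubes $e=e_1\otimes\dots\otimes e_r$. Write $o=[0]\otimes\dots\otimes[0]$.

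For $\xi=(\xi_1,\dots,\xi_r)\in\prod_i\Omega_{\lambda_i}$ and $t=(t_1,\dots,t_r)$, put $f_\xi^t=\phi_{\xi_r}^{t_r}\circ\dots\circ\phi_{\xi_1}^{t_1}$. Then, for $x,y\in\Delta_\fs$,
\begin{align}
d(f^t_\xi x,f^{t'}_\xi y)&\le d(x,y)+\textstyle\sum_i|t_i-t_i'|\,|\lambda_i|,\label{coarse}\\
d(x,f^t_\xi x)&\ge c\,(t_1+\dots+t_r).\label{proper}
\end{align}
For each vertex $v$ choose, $\Gamma$-equivariantly, a vertex $x_v\in\Delta_\fs$ in a chamber containing $v$.

\begin{lemma}\label{chain}
There are chain maps $F_\xi:C\otimes R^{\otimes r}\to C$ with the following properties, for all simplices $\sigma$ and cubes $e$.
\begin{itemize}
\item[(a)] $F_{\gamma\xi}(\gamma\sigma\otimes e)=\gamma F_\xi(\sigma\otimes e)$ for $\gamma\in\Gamma$.
\item[(b)] $F_\xi(\sigma\otimes o)=\sigma$.
\item[(c)] $F_\xi(\sigma\otimes e)$ is locally constant in $\xi$, and is independent of $\xi_i$ if $e_i=[0]$.
\item[(d)] If $v$ is a vertex of $\sigma$ and $t$ is a vertex of $e$, then $F_\xi(\sigma\otimes e)$ is supported within a uniformly bounded distance of $f^t_\xi(x_v)$.
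\end{itemize}
\end{lemma}

\begin{proof}
Let $z\ne0$ be a reduced cycle in $C$. Take a closed ball centred at a vertex of $z$, whose radius is the diameter of the support of $z$. The ball is contractible, so $z$ bounds in the smallest subcomplex containing it. Fix a chain $\beta(z)$ in that subcomplex with $\partial\beta(z)=z$, and put $\beta(0)=0$.

Define $F_\xi$ on $C\otimes o$ by (b), and on the remaining vertices by $F_\xi(v\otimes t)=f^t_\xi(x_v)$. Continue by induction on the dimension of $\sigma\otimes e$. For $e\ne o$, and for $\sigma$ in a set of representatives of the $\Gamma$-orbits, put
\[
F_\xi(\sigma\otimes e)=\beta\big(F_\xi(\partial(\sigma\otimes e))\big)\qquad\text{for all }\xi.
\]
Since $\Gamma$ acts freely, (a) extends this definition to all $\sigma$. Property (c) passes from the faces of $\sigma\otimes e$ to the cell itself, because $\beta$ does not depend on $\xi$. Property (d) follows from (\ref{coarse}) and the choice of $\beta$, since the induction has only $n+r$ steps.
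\end{proof}

We next integrate these maps over the boundary. Let $\widehat C$ be the complex of all rational chains of $\Delta$, with infinite support allowed. By a \emph{measure} on $\Omega_{\lambda_i}$ we mean an element of $M_i=\Hom(C(\Omega_{\lambda_i},\ZZ),\QQ)$. Let $\cK_i$ be the complex of $\Gamma$-modules
\[
M_i\longrightarrow\QQ,\qquad \mu\longmapsto\mu(\1),
\]
in degrees 1 and 0.

The infinite chain $\rho=-\sum_{t\ge0}[t,t+1]$ has boundary $[0]$. For $T\subseteq\{1,\dots,r\}$, let $e_T$ be the tensor whose $i$-th factor is $\rho$ if $i\in T$, and $[0]$ otherwise. Given simplices $\sigma$ and $\tau$, it follows from (d) and (\ref{proper}) that there are only finitely many cubes $e$ for which $\tau$ occurs in some $F_\xi(\sigma\otimes e)$. Hence $F_\xi(\sigma\otimes e_T)\in\widehat C$ is defined, and $F_\xi$ still commutes with $\partial$ on these elements. By (c), each coefficient of $F_\xi(\sigma\otimes e_T)$ is a locally constant integer-valued function of $(\xi_i)_{i\in T}$, that is, an element of $\bigotimes_{i\in T}C(\Omega_{\lambda_i},\ZZ)$.

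We may therefore define $\Phi:C\otimes\cK_1\otimes\dots\otimes\cK_r\to\widehat C$ by
\[
\Phi(\sigma\otimes k_1\otimes\dots\otimes k_r)
=\Big(\prod_{i\notin T}k_i\Big)\int F_\xi(\sigma\otimes e_T)\prod_{i\in T}dk_i(\xi_i),
\]
where $k_i\in M_i$ for $i\in T$, and $k_i\in\QQ$ for $i\notin T$. The map $\Phi$ is $\Gamma$-equivariant, by (a). It is also a chain map. Indeed, when $\partial$ replaces the $i$-th factor $\rho$ by $[0]$, the integrand becomes independent of $\xi_i$, so that integration against $k_i$ is multiplication by $k_i(\1)=\partial k_i$. Note that $\Phi(\sigma\otimes k_1\otimes\dots\otimes k_r)$ has integer coefficients if all the $k_i$ are integer-valued measures.

\begin{proof}[Proof of Proposition \ref{product}]
For a $\Gamma$-map $g:C_j\to\widehat C_j$, let $\tr(g)$ be the sum, over representatives $\sigma$ of the orbits of $j$-simplices, of the coefficient of $\sigma$ in $g(\sigma)$. If $h:C_j\to\widehat C_{j+1}$ is a $\Gamma$-map, then $\tr(\partial h)=\tr(h\partial)$. For both sides are the sum, over the orbits of incident pairs $\sigma\subset\tau$, of the incidence number times the coefficient of $\tau$ in $h(\sigma)$. It follows that the Lefschetz number
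\[
\mathcal L(g)=\sum_j(-1)^j\tr(g|C_j)
\]
of a $\Gamma$-chain map $g:C\to\widehat C$ depends only on its $\Gamma$-homotopy class. The inclusion $C\to\widehat C$ has Lefschetz number $\chi(\Gamma)$.

Let $\alpha:C\to C^{\otimes(r+1)}$ be the iterated Alexander--Whitney map. It is equivariant, since $\Gamma$ preserves types. For $\Gamma$-chain maps $g_i:C\to\cK_i$, put
\[
\langle g_1,\dots,g_r\rangle=\mathcal L\big(\Phi\circ(1\otimes g_1\otimes\dots\otimes g_r)\circ\alpha\big)\in\QQ.
\]
This number is multilinear in the $g_i$, and depends only on their $\Gamma$-homotopy classes. Let $\varepsilon:C\to\cK_i$ be the augmentation in degree 0, and zero in other degrees. By (b),
\begin{equation}\label{euler}
\langle\varepsilon,\dots,\varepsilon\rangle=\chi(\Gamma).
\end{equation}

Put $m_i=m_{\lambda_i}(\Gamma)$ if this order is finite, and otherwise let $m_i$ be any positive integer. Since $\QQ/\ZZ$ is divisible, there is a $\Gamma$-invariant homomorphism $\mu_i:C(\Omega_{\lambda_i},\ZZ)\to\QQ/\ZZ$ with $\mu_i(\1)=1/m_i+\ZZ$. The group $C(\Omega_{\lambda_i},\ZZ)$ is free abelian, being an increasing union of finitely generated direct summands. So $\mu_i$ lifts to an element of $M_i$. After adding an integer multiple of a point mass, we may assume that the lift has total mass exactly $1/m_i$.

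Assign this lift to one vertex in each $\Gamma$-orbit, and extend equivariantly to a map $h_i:C_0\to M_i$. Because $\mu_i$ is invariant, $h_i(v)$ is a lift of $\mu_i$ for every vertex $v$, with total mass $1/m_i$. Therefore $D_i=-h_i\partial:C_1\to M_i$ takes its values among the integer-valued measures of total mass zero. Extend $h_i$ and $D_i$ by zero to the other degrees. Then $D_i:C\to\cK_i$ is a chain map, and
\[
\partial h_i+h_i\partial=\frac{\varepsilon}{m_i}-D_i.
\]
By (\ref{euler}) and the integrality of $\Phi$,
\[
\frac{\chi(\Gamma)}{m_1\cdots m_r}
=\Big\langle\frac\varepsilon{m_1},\dots,\frac\varepsilon{m_r}\Big\rangle
=\langle D_1,\dots,D_r\rangle\in\ZZ.
\]
As $\chi(\Gamma)\ne0$, this also shows that none of the orders is infinite.
\end{proof}

\section{A formula in the rank 2 case}\label{rank2}

Let $G$ be an algebraic group as in the Introduction, with $n=2$. Let $P_1,P_2$ be the two maximal parabolic subgroups containing $B$. The minimal boundaries $\Omega_i=G/P_i$ are the spaces $\Omega_\lambda$ for $\lambda$ on the two walls of $\fa^+$. Write $m_i(\Gamma)$ for the order of $[\1]$ in $C(\Omega_i,\ZZ)_\Gamma$. It is finite, by Proposition \ref{product} with $r=1$.

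\begin{proposition}\label{gcd}
If $\Gamma$ is a torsion free lattice in $G$, then
\[
m(\Gamma)=\gcd\big(m_1(\Gamma),m_2(\Gamma)\big).
\]
In types $\widetilde B_2$ and $\widetilde G_2$, the product $m_1(\Gamma)m_2(\Gamma)$ divides $\chi(\Gamma)$.
\end{proposition}

\begin{proof}
In types $\widetilde B_2$ and $\widetilde G_2$ we have $\lambda^*=\lambda$ for all $\lambda$. The second statement therefore follows from Lemma \ref{escape}(1) and Proposition \ref{product}.

Let $\mathcal C=C(\Omega_1,\ZZ)+C(\Omega_2,\ZZ)\subset C(\Omega,\ZZ)$, so that $\St=C(\Omega,\ZZ)/\mathcal C$ is the Steinberg module. By a theorem of Borel and Serre \cite[Th\'eor\`eme 5.6]{BS}, $H^j_c(\Delta,\ZZ)$ vanishes for $j\ne2$ and is isomorphic to $\St$ for $j=2$. The finitely supported cochains of $\Delta$ thus form a free $\ZZ\Gamma$-resolution of $\St$. Their coinvariants are the cochains of $\Gamma\backslash\Delta$, and so $H_1(\Gamma;\St)\cong H^1(\Gamma;\ZZ)$. This group is zero, because $\Gamma$ has property (T) \cite[Chapter 1]{BHV}. Hence $\mathcal C_\Gamma\to\Omega_\Gamma$ is injective.

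Since $P_1$ and $P_2$ generate $G$, the two summands of $\mathcal C$ intersect in the constants. It follows that
\[
\mathcal C_\Gamma=\big(C(\Omega_1,\ZZ)_\Gamma\oplus C(\Omega_2,\ZZ)_\Gamma\big)\big/\ZZ\,([\1],-[\1]).
\]
Thus $j[\1]=0$ in $\mathcal C_\Gamma$ if and only if there is an integer $t$ with $m_1(\Gamma)\mid j-t$ and $m_2(\Gamma)\mid t$. This means exactly that $\gcd(m_1(\Gamma),m_2(\Gamma))$ divides $j$.
\end{proof}

\begin{remark}
If $\Gamma'<\Gamma$ has finite index, then the natural map of coinvariants sends $[\1]$ to $[\1]$, while the transfer sends $[\1]$ to $[\Gamma:\Gamma']\,[\1]$. Therefore
\begin{equation}\label{transfer}
m(\Gamma)\mid m(\Gamma')\qquad\text{and}\qquad m(\Gamma')\mid[\Gamma:\Gamma']\,m(\Gamma).
\end{equation}
The same holds for $m_1$ and $m_2$.
\end{remark}

\section{Lattices in $\SU_4$ and the proof of Theorem \ref{sharp}}\label{unitary}

The compact group $\SU(4)=\mathrm{Spin}(6)$ acts transitively on $S^7\times S^5$. We shall see that congruence conditions on the first sphere make $m_1$ large, and that independent conditions on the second make $m_2$ large.

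Fix an odd prime $p$ and an imaginary quadratic field $E$ in which $p$ is inert. Let $\mathcal O$ be the ring of integers of $E$, and put $E_p=E\otimes\QQ_p$. Let $\bG$ be the special unitary group of the form $h(u,v)=\sum_ju_j\overline{v_j}$ on $E^4$. Then $G=\bG(\QQ_p)$ is the group of Theorem \ref{sharp}, and $\bG$ is smooth and reductive over $\ZZ_p$. Let $\Gamma_0$ be the group of matrices in $\bG(\QQ)$ which have entries in $\mathcal O[1/p]$ and are congruent to 1 modulo 4. It is a cocompact lattice in $G$, since $\bG(\mathbb R)$ is compact \cite[Chapter 5]{PR}. It is torsion free, by Minkowski's lemma.

The group $\bG$ acts on two positive definite quadratic spaces over $\QQ$. The first is $V_1=E^4$, with $Q_1(v)=h(v,v)$. The second is the fixed space of the conjugate linear Hodge star operator,
\[
V_2=\{w\in\textstyle\bigwedge^2E^4:\ w_{34}=\overline{w_{12}},\ w_{42}=\overline{w_{13}},\ w_{23}=\overline{w_{14}}\},
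\]
with the Pfaffian $Q_2(w)=|w_{12}|^2+|w_{13}|^2+|w_{14}|^2$. This second action identifies $\bG$ with $\mathrm{Spin}(Q_2)$. Let $L_i\subset V_i$ consist of the vectors with coordinates in $\mathcal O$. Put $x_1=\be_1$ and $x_2=\be_1\wedge\be_2+\be_3\wedge\be_4$, so that $x_i\in L_i$ and $Q_i(x_i)=1$.

The minimal boundary $\Omega_1$ is the space of isotropic $E_p$-lines in $V_1\otimes\QQ_p$. The other one, $\Omega_2$, is the space of totally isotropic $E_p$-planes. The Pl\"ucker map identifies it with the space of isotropic $\QQ_p$-lines in $V_2\otimes\QQ_p$.

\begin{proposition}\label{lower}
For $i=1,2$ there is a positive integer $u_i$ with the following property. If $\Gamma<\Gamma_0$ has finite index and contains the stabilizer of $x_i$ in $\Gamma_0$, then
\[
[\Gamma_0:\Gamma]\ \text{ divides }\ u_i\,m_i(\Gamma).
\]
\end{proposition}

Two lemmas are needed for the proof. Fix $i$, and drop it from the notation $V_i,Q_i,L_i,x_i$. The form $Q$ is a sum of $e$ copies of the norm form of $E$, where $e=4$ if $i=1$ and $e=3$ if $i=2$. Put $\eta=(-1)^e$ and $y=p^{e-1}$. The numbers of vectors in $L/pL$ with $Q=1$, and of nonzero vectors with $Q=0$, are respectively
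\begin{equation}\label{counts}
n_1=(p^e-\eta)\,y,\qquad n_0=(p^e-\eta)(y+\eta).
\end{equation}

Let $\Sigma=\{v\in V\otimes\QQ_p:Q(v)=1\}$, with the $G$-invariant measure $|dv/dQ|$. By Witt's theorem $G$ acts transitively on $\Sigma$. (For $i=2$, note that $x^\perp$ is isotropic over $\QQ_p$, so the spinor norm is surjective on its special orthogonal group.) Let $\|\cdot\|$ be the $p$-adic norm with unit ball $L\otimes\ZZ_p$. Then $\Sigma$ is the disjoint union of the compact sets $\Sigma_j=\{v\in\Sigma:\|v\|=p^j\}$, $j\ge0$. Multiplication by $p^j$ identifies $\Sigma_j$ with the set of primitive vectors $u\in L\otimes\ZZ_p$ such that $Q(u)=p^{2j}$.

Let $\PP$ be the projective space of $V\otimes\QQ_p$, taken over $E_p$ if $i=1$ and over $\QQ_p$ if $i=2$. Let $X$ and $X_j$ be the images of $\Sigma$ and $\Sigma_j$ in $\PP$. Each $X_j$ is compact and open, and $\overline X=X\sqcup\Omega_i$ is closed. Functions on $X$ will also be regarded as functions on $\Sigma$. There is an exact sequence of $G$-modules
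\begin{equation}\label{exact}
0\longrightarrow C_c(X,\ZZ)\longrightarrow C(\overline X,\ZZ)\longrightarrow C(\Omega_i,\ZZ)\longrightarrow0.
\end{equation}
We write $C_c^\infty(X)$, $C^\infty(\overline X)$ and so on for the spaces of locally constant complex functions.

\begin{lemma}\label{finitepart}
Integration over $\Sigma$ extends from $C_c^\infty(X)$ to a $G$-invariant linear functional $I$ on $C^\infty(\overline X)$, with $I(\1)\ne0$.
\end{lemma}

\begin{proof}
We take a Hadamard finite part. Extend $f\in C^\infty(\overline X)$ to a locally constant function on $\PP$. Choose $s\ge1$ so that its value at a primitive vector $u$ depends only on $u$ modulo $p^s$. The substitution $u=p^jv$ introduces a factor $p^{j(2e-2)}=y^{2j}$ in the measure. By Hensel's lemma,
\[
\int_{\Sigma_j}f=y^{2j}\,p^{-s(2e-1)}\sum_uf(u),
\]
where $u$ runs over the primitive solutions of $Q(u)=p^{2j}$ in $L/p^sL$. The sum is independent of $j$ once $2j\ge s$. Hence there are unique numbers $I(f)$ and $I'(f)$ such that
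\[
\int_{\|v\|\le p^j}f=I(f)+I'(f)\,y^{2j}\qquad\text{for all large }j.
\]
The functional $I$ is linear, and it is the ordinary integral on $C_c^\infty(X)$.

Let $g\in G$. The ratio $\|gv\|/\|v\|$ is locally constant on $\PP$. To prove that $I(gf)=I(f)$, we may therefore assume that this ratio has a constant value $p^k$ on the support of $f$. In that case
\[
\int_{\|v\|\le p^j}gf=\int_{\|v\|\le p^{j-k}}f,
\]
and the constant term is unchanged. Finally, (\ref{counts}) gives
\[
I(\1)=p^{1-2e}\Big(n_1+\frac{n_0\,y^2}{1-y^2}\Big)=\frac{p^{1-2e}\,n_1}{1-\eta y}\ne0.\qedhere
\]
\end{proof}

\begin{lemma}\label{nosteinberg}
Every $G$-map from $C_c^\infty(X)$ to the Steinberg representation $\St\otimes\CC$ is zero.
\end{lemma}

\begin{proof}
Let $K=\bG(\ZZ_p)$, and let $U$ be the kernel of $K\to\bG(\FF_p)$. The $U$-fixed vectors of $\St\otimes\CC$ form the Steinberg representation of $\bG(\FF_p)$, which is irreducible of dimension $p^6$. A nonzero $G$-map would be surjective, since $\St\otimes\CC$ is irreducible, and so would be surjective on $U$-fixed vectors. Now
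\[
C_c^\infty(X)^U=\bigoplus_{j\ge0}\CC[U\backslash X_j]
\]
as a $K$-module. It is therefore enough to show that $|U\backslash X_j|<p^6$ for every $j$.

Let $\mathfrak g$ be the Lie algebra of $\bG$ over $\FF_p$, and let $0\ne\bar u\in L/pL$. We claim that every vector $w$ which is $Q$-orthogonal to $\bar u$ lies in $\mathfrak g\bar u$. If $i=2$, let $h$ denote for the moment the bilinear form of $Q$. In either case, choose $z$ with $h(\bar u,z)=1$. The operator
\[
Y=h(\cdot,z)\,w-h(\cdot,w)\,z+h(\bar u,w)\,h(\cdot,z)\,z
\]
is skew adjoint and satisfies $Y\bar u=w$. This proves the claim if $i=2$, since then $\mathfrak g=\mathfrak{so}(Q)$. If $i=1$, make $Y$ traceless by adding a skew adjoint multiple of $h(\cdot,z')z'$, where $z'$ is anisotropic and $h(\bar u,z')=0$.

Now let $u,u'$ be primitive vectors with $Q(u)=Q(u')$ and $u'\equiv u\pmod{p^s}$, where $s\ge1$. Then $p^{-s}(u'-u)$ is orthogonal to $u$ modulo $p$. By the claim and the smoothness of $\bG$, there is $g\in K$ with $g\equiv1\pmod{p^s}$ and $gu\equiv u'\pmod{p^{s+1}}$. Iterating this and passing to the limit gives $u'\in Uu$.

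The $U$-orbit of $v\in\Sigma_j$ is thus determined by $p^jv$ modulo $p$. If $i=2$, there are only $p^6-1$ nonzero residues. If $i=1$, the scalars of norm one in $E_p$ act trivially on $X_j$, and their reductions form a group of order $p+1$ acting freely on the nonzero residues. Hence, by (\ref{counts}),
\[
|U\backslash X_j|\le\frac{\max(n_0,n_1)}{p+1}=\frac{(p^4-1)(p^3+1)}{p+1}<p^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Since $Q$ is positive definite, $p^{-j}L$ contains only finitely many vectors with $Q=1$. The orbit $\Gamma x$ therefore meets each $\Sigma_j$ in a finite set. Define a $G$-map
\[
\theta_\Gamma:C_c^\infty(X)\to C^\infty(\Gamma\backslash G),\qquad
\theta_\Gamma(f)(g)=\sum_{v\in\Gamma x}f(g^{-1}v).
\]
As $\Gamma$ is cocompact, $C^\infty(\Gamma\backslash G)$ is an orthogonal algebraic direct sum of irreducible unitarizable smooth representations $\pi$. Only finitely many summands contain a nonzero vector fixed by a given compact open subgroup, and the only trivial summand is the space of constants. We shall extend each component $\theta_\pi:C_c^\infty(X)\to\pi$ to a $G$-map $\widetilde\theta_\pi:C^\infty(\overline X)\to\pi$.

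Suppose first that $\pi$ is the space of constants. The hypothesis on $\Gamma$ implies that $\Gamma_0x$ is the disjoint union of the sets $\gamma^{-1}\Gamma x$, for $\gamma\in\Gamma\backslash\Gamma_0$. Therefore
\[
\int_{\Gamma\backslash G}\theta_\Gamma(f)=\int_{\Gamma_0\backslash G}\theta_{\Gamma_0}(f)=\kappa\int_\Sigma f,
\]
where $\kappa>0$ is independent of $\Gamma$. The second equality holds by uniqueness of the invariant measure on $X$. So we may put $\widetilde\theta_\pi(f)=\kappa I(f)/\covol(\Gamma)$.

If $\pi\cong\St\otimes\CC$, then $\theta_\pi=0$ by Lemma \ref{nosteinberg}, and we put $\widetilde\theta_\pi=0$.

For the remaining summands we use two standard facts. First, by a theorem of Casselman, the only unitarizable irreducible subquotients of $C^\infty(G/B)$ are the trivial and Steinberg representations (\cite{Ca}; see \cite[X, \S4 and XI, \S4]{BW}). Thus $\pi$ does not have the cuspidal support of the trivial representation. Second, the Bernstein centre acts by scalars on a representation parabolically induced from an irreducible cuspidal one, and it separates cuspidal supports \cite{Be}. Hence it contains an element $\zeta$ which acts as 0 on $C^\infty(G/B)$ and as 1 on $\pi$. Since $C^\infty(\Omega_i)\subset C^\infty(G/B)$, it follows from (\ref{exact}) that $\zeta$ maps $C^\infty(\overline X)$ into $C_c^\infty(X)$. The map $\widetilde\theta_\pi(f)=\theta_\pi(\zeta f)$ is the required extension.

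Each $f\in C^\infty(\overline X)$ is fixed by a compact open subgroup, so $\widetilde\theta_\pi(f)=0$ for all but finitely many $\pi$. Let $\nu(f)$ be the value of $\sum_\pi\widetilde\theta_\pi(f)$ at the identity coset. Then $\nu$ is a $\Gamma$-invariant functional, and
\[
\nu(f)=\sum_{v\in\Gamma x}f(v)\in\ZZ\qquad\text{for }f\in C_c(X,\ZZ).
\]
By (\ref{exact}), $\nu$ induces a homomorphism $C(\Omega_i,\ZZ)_\Gamma\to\CC/\ZZ$. Consequently $m_i(\Gamma)\,\nu(\1)\in\ZZ$.

The vector $\widetilde\theta_\pi(\1)$ is fixed by $G$, so it vanishes unless $\pi$ is trivial. Hence
\[
\nu(\1)=\frac{c_i}{[\Gamma_0:\Gamma]},\qquad\text{where}\quad c_i=\frac{\kappa I(\1)}{\covol(\Gamma_0)}.
\]
The number $c_i$ is independent of $\Gamma$, and is nonzero by Lemma \ref{finitepart}. The case $\Gamma=\Gamma_0$ shows that it is rational. Take $u_i$ to be the numerator of $|c_i|$.
\end{proof}

We can now define the lattices of Theorem \ref{sharp}. Let $\ell$ be an odd prime which splits in $E$. For $a,b\ge0$, put
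\[
\Gamma_{a,b}=\{\gamma\in\Gamma_0:\ \gamma x_1\equiv x_1\ (\mathrm{mod}\ \ell^a),\ \ \gamma x_2\equiv x_2\ (\mathrm{mod}\ \ell^b)\},
\]
where the congruences are taken in $L_i\otimes\ZZ_\ell$.

\begin{lemma}\label{index}
We have $[\Gamma_0:\Gamma_{a,b}]=N_1(a)N_2(b)$, where $N_1(0)=N_2(0)=1$ and
\[
N_1(a)=\ell^{7a-4}(\ell^4-1),\qquad N_2(b)=\ell^{5b-3}(\ell^3-1)\qquad(a,b\ge1).
\]
\end{lemma}

\begin{proof}
Since $\ell$ splits, $\bG(\ZZ_\ell)\cong\SL_4(\ZZ_\ell)$. By strong approximation \cite[Theorem 7.12]{PR}, $\Gamma_0$ is dense in this group. The module $L_1\otimes\ZZ_\ell$ consists of pairs $(v,\psi)\in\ZZ_\ell^4\oplus(\ZZ_\ell^4)^*$, with $Q_1(v,\psi)=\psi(v)$. The module $L_2\otimes\ZZ_\ell$ is $\bigwedge^2\ZZ_\ell^4$, with $Q_2$ the Pfaffian.

Suppose that $\psi(v)=1$ and $Q_2(w)=1$. Then $\ZZ_\ell^4=\ZZ_\ell v\oplus\ker\psi$. As $\ker\psi$ has rank 3, every element of its second exterior power is decomposable. Thus $w=v\wedge v_2+v_3\wedge v_4$ for some $v_2,v_3,v_4\in\ker\psi$, and $\det(v,v_2,v_3,v_4)=Q_2(w)=1$. This shows that $\SL_4(\ZZ_\ell)$ acts transitively on the product $\{Q_1=1\}\times\{Q_2=1\}$.

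For a split form in $2e$ variables, the equation $Q=1$ has $\ell^{e-1}(\ell^e-1)$ solutions modulo $\ell$. By Hensel's lemma, its solutions over $\ZZ_\ell$ have $\ell^{(a-1)(2e-1)}\ell^{e-1}(\ell^e-1)$ distinct residues modulo $\ell^a$. Now take $e=4$ and $e=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{lower} to $\Gamma_{a,0}$ with $i=1$, and to $\Gamma_{0,b}$ with $i=2$. Both groups contain $\Gamma_{a,b}$, so (\ref{transfer}) and Lemma \ref{index} give
\begin{equation}\label{below}
N_1(a)\mid u_1m_1(\Gamma_{a,b}),\qquad N_2(b)\mid u_2m_2(\Gamma_{a,b}).
\end{equation}
In the other direction, Proposition \ref{gcd} shows that $m_1(\Gamma_{a,b})\,m_2(\Gamma_{a,b})$ divides
\begin{equation}\label{above}
\chi(\Gamma_{a,b})=N_1(a)N_2(b)\chi(\Gamma_0).
\end{equation}

(1) Let $a,b\ge1$, and suppose that $\ell$ does not divide $u_1u_2\chi(\Gamma_0)$. This excludes only finitely many primes. The formula for $\chi(\Gamma_{a,b})$ is (\ref{above}), with $A'=(\ell^4-1)(\ell^3-1)\chi(\Gamma_0)$. Comparing (\ref{below}) with (\ref{above}), we see that the exact powers of $\ell$ dividing $m_1(\Gamma_{a,b})$ and $m_2(\Gamma_{a,b})$ are $\ell^{7a-4}$ and $\ell^{5b-3}$. By Proposition \ref{gcd}, the smaller of these is the exact power of $\ell$ dividing $m(\Gamma_{a,b})$. The index $[\Gamma_{1,1}:\Gamma_{a,b}]$ is a power of $\ell$. So, by (\ref{transfer}), the part of $m(\Gamma_{a,b})$ which is prime to $\ell$ is an integer $A$ independent of $a$ and $b$.

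(2) Let $M$ be a positive integer. By Dirichlet's theorem there is an odd prime $\ell$ congruent to 1 modulo both $Mu_1u_2$ and the discriminant of $E$. It splits in $E$, and $Mu_1u_2$ divides $N_1(1)$ and $N_2(1)$. By (\ref{below}), $M$ divides $m_1(\Gamma_{1,1})$ and $m_2(\Gamma_{1,1})$. Hence $M$ divides $m(\Gamma_{1,1})$, by Proposition \ref{gcd}.
\end{proof}

\section{The Identity Class in the K-Theory of $\cA_\Gamma$}\label{ktheory}

Return to the assumptions of Theorem \ref{main}, and let $\cA_\Gamma=C(\Omega)\rtimes\Gamma$. The inclusion of $C(\Omega)$ in $\cA_\Gamma$ gives a homomorphism $\Omega_\Gamma\to K_0(\cA_\Gamma)$, which takes $[\1]$ to the class $[\1]_{K_0}$ of the identity. If $n=2$ this homomorphism is injective, because the Kasparov--Skandalis spectral sequence degenerates \cite[Section 5]{R}. The order of $[\1]_{K_0}$ therefore divides $m(\Gamma)$ in general, and equals $m(\Gamma)$ if $n=2$. This gives the following sharpening of the estimates in \cite{R} and \cite{EM}.

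\begin{corollary}\label{K}
Theorems \ref{main} and \ref{sharp} and Corollary \ref{optimal} remain true if $m(\Gamma)$ is replaced by the order of $[\1]_{K_0}$. In particular, for $n\ge2$ this order is less than $\covol(\Gamma)^{1/2}$, and the exponent $1/2$ is best possible.
\end{corollary}

\begin{remark}
Suppose that $\Delta$ has type $\widetilde A_2$ and order $q$, and let $n_\fs$ be the number of $\Gamma$-orbits of vertices of type $\fs$. On the basis of computations with $n_\fs=1$, it was suggested in \cite[Section 5]{R} that $[\1]_{K_0}$ has order $(q-1)n_\fs$. Since $\chi(\Gamma)=(q-1)^2(q+1)n_\fs$, Corollary \ref{K} shows that this is possible only when $n_\fs$ divides $q+1$. The conjecture of Robertson and Steger for vertex transitive groups \cite{RS,KR} is not decided by the results of this article.
\end{remark}

\end{document}
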